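\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\1}{{\bf 1}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\Ran}{{\rm Ran}\,}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Tc}{{\mathcal T}}

\begin{document}

\title[Universality theorems for reproducing kernels]
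{A short proof of the universality theorems for reproducing $(-*)$-kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belti\c t\u a and Gal\'e showed that reproducing $(-*)$-kernels on like-Hermitian
vector bundles are pull-backs of universal kernels over Grassmann manifolds.
We observe that each of their universal kernels, read as a function on the total
space, is the scalar product of the ambient Hilbert space. A single identity then
proves the Grassmannian theorem and its complexified version together.
A second identity gives the continuity of the classifying morphism, with no
hypothesis of local similarity. We also show that the holomorphy assertion for
homogeneous bundles needs a boundedness assumption that is implicit in the original
proof.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A reproducing kernel $K$ on a vector bundle $\Pi\colon D\to Z$ generates a Hilbert
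space $\Hc^K$, and each fiber $D_s$ generates a closed subspace $\zeta_K(s)$ of it.
For line bundles, Odzijewicz \cite{Od92} used this coherent state map to recover $K$
from the tautological bundle over a projective space. Belti\c t\u a and Gal\'e
\cite{BG11} extended the construction to the like-Hermitian Banach bundles of
\cite{BG08}, whose bases carry an involution $s\mapsto s^{-*}$.
Their main result, \cite[Theorem~5.1]{BG11}, says that
$$
K=\Delta_K^*\,Q_{\Hc^K,\Omega}
$$
whenever $\Omega$ is an involutive morphism of the tautological bundle over
$\Gr(\Hc^K)$ that is compatible with $\zeta_K$. Here $Q_{\Hc^K,\Omega}$ is the
universal kernel attached to $\Omega$, and $\Delta_K$ is a bundle morphism over
$\zeta_K$. The theorem is accompanied by criteria for the continuity of $\Delta_K$,
and by a second universality theorem, for homogeneous bundles, in which the
Grassmannian is replaced by its complexification. The Hermitian case underlies the
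later work \cite{BG14,BG15} on connections and curvature.

The purpose of this note is to prove these results, at full strength for the main
theorem, from two identities. The first one is
$$
q(\delta\eta,\delta\xi)=(K_\eta\mid K_\xi)_{\Hc^K}=k(\eta,\xi),
$$
where $k$ and $q$ are $K$ and the universal kernel, read as scalar functions on the
total spaces. Neither $\Omega$ nor the pairings of the target bundle occur in it, so it
holds for every bundle whose fibers are subspaces of $\Hc^K$. The intermediate bundle
used in \cite{BG11}, the verification that $Q_{\Hc,\Omega}$ is a reproducing kernel,
and the separate computation for the complexified bundle all become unnecessary.
The second identity is
$$
V_s=\bigl(\1+(V_s-V_{s_1})L\bigr)V_{s_1},
$$
where $V_s\xi=K_\xi$ and $L$ is a left inverse of $V_{s_1}$. It replaces the theorem
on continuity of operator ranges quoted in \cite{BG11}, and it shows that the local
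similarity assumed there is automatic.

The morphism $\Delta_K$ is the one of \cite{BG11}; what we simplify is the argument.
The closest earlier proof is that of Odzijewicz and Horowski \cite[Section~2]{OH13},
who read kernels as scalar functions in the same way, for Hermitian bundles of finite
rank with $K(s,s)$ invertible. The scalar form of a pull-back also appears in the
proof of \cite[Proposition~3.6]{BG11}. Our contribution on this point is the remark
that the same scalar function describes all the like-Hermitian universal kernels.
The construction of $\Hc^K$ is the classical one \cite{Ar50,BG08}, and the description
of the complexified Grassmannian by idempotents is taken from
\cite[Section~2]{BG08}. The perturbation of a left invertible operator and the Baire
category argument used below are standard devices. We also recall a later paper of
Belti\c t\u a and Gal\'e on the like-Hermitian case, \emph{Coherent state map
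quantization in a Hermitian-like setting}, which we have not been able to consult.

One of the accompanying statements needs a correction. The proof of the homogeneous
theorem \cite[Theorem~5.14]{BG11} takes for granted that the group acts on $\Hc^K$ by
bounded operators. This is a genuine restriction on an invariant kernel; see
\cite{Gh26} for a recent study. We prove the existence assertion of that theorem
without it. We prove the holomorphy assertion with it, and show that this assertion
is false otherwise.

Section~\ref{sect1} contains the definitions and the construction of $\Hc^K$.
In Section~\ref{sect2} we compute the scalar functions of the universal kernels.
Section~\ref{sect3} is devoted to the universality theorems, and
Section~\ref{sect4} to unbounded actions. The whole proof of the main theorem
consists of Lemma~\ref{space}, formulas \eqref{pull} and \eqref{omega}, and
Theorem~\ref{general}. No result of \cite{BG11} is used, and the numbers of its
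statements refer to the arXiv version.

\section{Reproducing $(-*)$-kernels as scalar functions}\label{sect1}

Sesquilinear forms are linear in the first variable. We write $\Bc(\cdot,\cdot)$ for
spaces of bounded linear operators and $p_\Sc$ for the orthogonal projection onto a
closed subspace~$\Sc$.

\begin{definition}\label{like}
Let $Z$ be a Banach manifold with an involutive diffeomorphism $s\mapsto s^{-*}$.
A smooth bundle $\Pi\colon D\to Z$ of complex Banach spaces is \emph{like-Hermitian}
if it carries bounded sesquilinear pairings
$(\cdot\mid\cdot)\colon D_s\times D_{s^{-*}}\to\C$ with the following properties.
They are smooth in local trivializations, they satisfy
$\overline{(\xi\mid\eta)}=(\eta\mid\xi)$, and they are \emph{strong dualities}:
$\xi\mapsto(\xi\mid\cdot)$ is an isomorphism of $D_s$ onto the space of bounded
antilinear functionals on $D_{s^{-*}}$. Hermitian bundles are the case where the
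involution is the identity and the pairings are scalar products.
\qed
\end{definition}

\begin{definition}\label{kernel}
The \emph{scalar function} of a family of operators $K(s,t)\in\Bc(D_t,D_s)$,
$s,t\in Z$, is
$$
k\colon D\times D\to\C,\qquad
k(\eta,\xi):=(K(s^{-*},t)\eta\mid\xi)\quad(\eta\in D_t,\ \xi\in D_s).
$$
By strong duality, $K\mapsto k$ is a bijection onto the functions that are bounded and
sesquilinear on each $D_t\times D_s$. We call $K$ a \emph{reproducing $(-*)$-kernel}
if $\sum_{j,l}k(\xi_j,\xi_l)\ge0$ for every finite family $(\xi_j)$ in~$D$.
\qed
\end{definition}

\begin{definition}\label{morph}
A \emph{morphism} from $\Pi$ into a like-Hermitian bundle $\Pi'\colon D'\to Z'$ is a
pair $\Theta=(\delta,\zeta)$ of maps $\delta\colon D\to D'$ and $\zeta\colon Z\to Z'$
such that $\zeta(s^{-*})=\zeta(s)^{-*}$ and $\delta$ restricts to operators
$\delta_s\in\Bc(D_s,D'_{\zeta(s)})$. As in the universality theorems of \cite{BG11},
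the word is meant algebraically, and regularity is discussed separately.
The \emph{pull-back} of a kernel $K'$ on $\Pi'$ is
$$
(\Theta^*K')(s,t):=(\delta_{s^{-*}})^{-*}\circ K'(\zeta(s),\zeta(t))\circ\delta_t,
$$
where $(\delta_{s^{-*}})^{-*}$ is the adjoint of $\delta_{s^{-*}}$ for the pairings.
\qed
\end{definition}

Moving this adjoint to the other side of the pairing, we see that
\begin{equation}\label{pull}
\text{the scalar function of $\Theta^*K'$ is }\
(\eta,\xi)\mapsto k'(\delta\eta,\delta\xi).
\end{equation}

For a reproducing $(-*)$-kernel $K$ and $\xi\in D_s$, let $K_\xi$ be the section
$K(\cdot,s)\xi$ of $\Pi$. Let $\Hc^K_0$ be the linear span of all these sections.

\begin{lemma}\label{space}
There is a scalar product on $\Hc^K_0$ with $(K_\eta\mid K_\xi)=k(\eta,\xi)$.
If $\Hc^K$ denotes the completion, then $V_s\colon D_s\to\Hc^K$, $\xi\mapsto K_\xi$,
is a bounded linear operator.
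\end{lemma}

\begin{proof}
Positivity implies $k(\xi,\eta)=\overline{k(\eta,\xi)}$.
For $F=\sum_jK_{\eta_j}$ and $F'=\sum_lK_{\xi_l}$ with $\xi_l\in D_{s_l}$, put
$$
(F\mid F'):=\sum_{j,l}k(\eta_j,\xi_l)=\sum_l(F(s_l^{-*})\mid\xi_l).
$$
The last sum does not depend on how $F$ is written, and by symmetry the same holds
for $F'$. So this is a nonnegative sesquilinear form. If $(F\mid F)=0$, the
Cauchy--Schwarz inequality gives $(F(s^{-*})\mid\xi)=0$ for all $s$ and all
$\xi\in D_s$, whence $F=0$. Finally $\Vert V_s\xi\Vert^2=k(\xi,\xi)$, and $k$ is a
bounded form on $D_s\times D_s$.
\end{proof}

We shall use the notation
$$
\Sc_s=\zeta_K(s):=\overline{V_s(D_s)}\subseteq\Hc^K,\qquad
\delta_K(\xi):=(\Sc_s,K_\xi)\quad(\xi\in D_s),\qquad
\Delta_K:=(\delta_K,\zeta_K).
$$
By strong duality, the formula $(\ev_sh\mid\xi)=(h\mid K_\xi)$ for
$\xi\in D_{s^{-*}}$ defines an operator $\ev_s\in\Bc(\Hc^K,D_s)$. It satisfies
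\begin{equation}\label{ev}
\ev_sV_t=K(s,t),\qquad \Ker\ev_s=\Sc_{s^{-*}}^\perp .
\end{equation}

\section{Bundles of subspaces and their tautological kernels}\label{sect2}

Let $\Hc$ be a complex Hilbert space.

\begin{definition}\label{taut}
A \emph{bundle of subspaces} of $\Hc$ is a like-Hermitian bundle $T\to M$ whose fiber
over each $m\in M$ is a closed subspace $T_m$ of $\Hc$. The pairings are arbitrary.
We write the points of $T$ as pairs $(m,x)$ with $x\in T_m$.
The \emph{tautological kernel} $Q$ of $T$ is the kernel with scalar function
$$
q\bigl((m,x),(n,y)\bigr):=(x\mid y)_\Hc .
$$
It is a reproducing $(-*)$-kernel, because
$\sum_{j,l}(x_j\mid x_l)_\Hc=\Vert\sum_jx_j\Vert^2$.
\qed
\end{definition}

The next two examples show that all the universal kernels of \cite{BG11} are
tautological.

\begin{example}\label{grass}
Let $\Gr(\Hc)$ be the manifold of closed subspaces of $\Hc$, and let
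$\Pi_\Hc\colon\Tc(\Hc)\to\Gr(\Hc)$ be the bundle with fiber $\Sc$ over $\Sc$.
The group $\GL(\Hc)$ acts holomorphically on both spaces.
An \emph{involutive morphism} $\Omega$ of $\Pi_\Hc$ consists of an involutive
diffeomorphism $\Sc\mapsto\Sc^{-*}$ and of a smooth family of linear bijections
$\gamma_\Sc\colon\Sc\to\Sc^{-*}$ such that $\gamma_{\Sc^{-*}}=\gamma_\Sc^{-1}$ and
$(\gamma_{\Sc_1}x\mid\gamma_{\Sc_2}y)_\Hc=(x\mid y)_\Hc$ for $x\in\Sc_1$, $y\in\Sc_2$.
The bundle $\Pi_{\Hc,\Omega}$ is $\Pi_\Hc$ with the pairings
$(x\mid\gamma_{\Sc^{-*}}y)_\Hc$ on $\Sc\times\Sc^{-*}$, and its universal kernel is
$Q_{\Hc,\Omega}(\Sc_1,\Sc_2):=p_{\Sc_1}\gamma_{\Sc_2}$.

For $x\in\Sc_1$ and $y\in\Sc_2$ we have $\gamma_{\Sc_2}y\in\Sc_2^{-*}$, so the scalar
function of $Q_{\Hc,\Omega}$ takes the value
\begin{equation}\label{omega}
(p_{\Sc_2^{-*}}\gamma_{\Sc_1}x\mid\gamma_{\Sc_2}y)_\Hc
=(\gamma_{\Sc_1}x\mid\gamma_{\Sc_2}y)_\Hc=(x\mid y)_\Hc .
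\end{equation}
Thus $Q_{\Hc,\Omega}$ is tautological. When $\Omega$ is the identity, this kernel is
denoted by $Q_\Hc$.
\qed
\end{example}

\begin{example}\label{idem}
Let $\Pc(\Hc)$ be the set of idempotents in $\Bc(\Hc)$, with the involution
$e\mapsto e^*$. Take $\Ran e$ as the fiber over $e$, and pair it with $\Ran e^*$ by the
scalar product of $\Hc$. The tautological kernel is
$$
Q^\C_\Hc(e,f)=e|_{\Ran f},
$$
since $(e^*x\mid y)_\Hc=(x\mid y)_\Hc$ for $y\in\Ran e$.

Now fix a closed subspace $\Sc_0$. Put $p=p_{\Sc_0}$ and $\Gc=\GL(\Hc)$, and let
$\Gc(p)$ be the commutant of $p$ in $\Gc$. The complexified universal bundle of
\cite{BG11} is $\Pi^\C_\Hc\colon\Gc\times_{\Gc(p)}\Sc_0\to\Gc/\Gc(p)$. Its involution
is induced by $g\mapsto g^{-*}=(g^{-1})^*$, the pairing of $[(g,x)]$ with
$[(g^{-*},y)]$ is $(x\mid y)_\Hc$, and its kernel at $(g\Gc(p),h\Gc(p))$ sends
$[(h,x)]$ to $[(g,pg^{-1}hx)]$. The map
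\begin{equation}\label{ident}
[(g,x)]\mapsto(gpg^{-1},gx)
\end{equation}
carries these three structures to the ones just described. So $\Pi^\C_\Hc$, with its
kernel, is the part of the bundle of idempotents that lies over the similarity orbit
of $p$. These orbits partition $\Pc(\Hc)$ and give it its manifold structure.
\qed
\end{example}

\section{Proof of the universality theorems}\label{sect3}

Throughout this section $K$ is a reproducing $(-*)$-kernel on a like-Hermitian bundle
$\Pi\colon D\to Z$, and $\Hc=\Hc^K$.

\subsection{Kernels as pull-backs}

\begin{theorem}\label{general}
Let $T\to M$ be a bundle of subspaces of $\Hc$, with tautological kernel $Q$.
Let $\zeta\colon Z\to M$ satisfy $\zeta(s^{-*})=\zeta(s)^{-*}$ and
$\Sc_s\subseteq T_{\zeta(s)}$ for all $s\in Z$, and put
\begin{equation}\label{delta}
\delta(\xi):=(\zeta(s),K_\xi)\qquad(\xi\in D_s).
\end{equation}
Then $\Delta=(\delta,\zeta)$ is a morphism and $K=\Delta^*Q$.
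\end{theorem}

\begin{proof}
The operators $\delta_s=V_s$ are bounded, so $\Delta$ is a morphism.
By \eqref{pull}, the scalar function of $\Delta^*Q$ is
$q(\delta\eta,\delta\xi)=(K_\eta\mid K_\xi)_\Hc=k(\eta,\xi)$.
\end{proof}

The main theorem of \cite{BG11} is a special case.

\begin{theorem}[{\cite[Theorems 5.1 and 6.2]{BG11}}]\label{main}
Let $\Omega$ be an involutive morphism of $\Pi_\Hc$ such that
$\zeta_K(s^{-*})=\zeta_K(s)^{-*}$ for all $s\in Z$. Then $\Delta_K$ is a morphism from
$\Pi$ into $\Pi_{\Hc,\Omega}$, and $K=\Delta_K^*Q_{\Hc,\Omega}$.
In particular, $K=\Delta_K^*Q_\Hc$ whenever $\Pi$ is Hermitian.
\end{theorem}

\begin{proof}
By \eqref{omega}, Theorem~\ref{general} applies with $\zeta=\zeta_K$.
In the Hermitian case, take $\Omega$ to be the identity.
\end{proof}

With idempotents in place of subspaces, no $\Omega$ has to be chosen.

\begin{corollary}\label{split}
Assume that $\Hc=\Sc_s\dotplus\Sc_{s^{-*}}^\perp$ for all $s\in Z$, and let $e_s$ be the
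idempotent with range $\Sc_s$ and kernel $\Sc_{s^{-*}}^\perp$. Then $\zeta(s):=e_s$ and
\eqref{delta} define a morphism $\Delta$ with $K=\Delta^*Q^\C_\Hc$.
The assumption holds if every $K(s,s)$ is invertible, and then
$$
e_s=V_s\,K(s,s)^{-1}\,\ev_s .
$$
\end{corollary}

\begin{proof}
The idempotent $e_s^*$ has range $\Sc_{s^{-*}}$ and kernel $\Sc_s^\perp$.
Hence $e_s^*=e_{s^{-*}}$, and Theorem~\ref{general} applies.
By \eqref{ev}, the displayed operator is an idempotent with kernel
$\Sc_{s^{-*}}^\perp$ and with range $V_s(D_s)$, which is therefore closed and equal
to $\Sc_s$.
\end{proof}

\subsection{Continuity of the classifying morphism}

A kernel is \emph{continuous} if it is continuous for the operator norm in local
trivializations. We use such trivializations, with typical fiber $\Ec$, to regard
$V_s$ as an element of $\Bc(\Ec,\Hc)$.

\begin{lemma}\label{cont}
If $K$ is continuous, then $s\mapsto V_s$ is norm continuous.
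In particular $\xi\mapsto K_\xi$ is continuous on $D$.
\end{lemma}

\begin{proof}
Let $k_{t,s}$ be the form on $\Ec\times\Ec$ obtained by restricting $k$ to
$D_t\times D_s$. The pairings depend norm continuously on the base point, being mixed
second derivatives of a smooth function. Hence $k_{t,s}$ is norm continuous in
$(t,s)$, and
$$
\Vert V_t-V_s\Vert^2\le\Vert k_{t,t}-k_{t,s}-k_{s,t}+k_{s,s}\Vert\to0
\qquad(t\to s).
\qedhere
$$
\end{proof}

\begin{theorem}\label{regular}
Assume that every $V_s$ is injective with closed range, as is the case when every
$K(s,s)$ is invertible.
\begin{itemize}
\item[{\rm(a)}] The map $\delta_K$ is an isomorphism on each fiber, so it identifies
$\Pi$ algebraically with the pull-back of $\Pi_\Hc$ by $\zeta_K$.
\item[{\rm(b)}] If $K$ is continuous, then $\zeta_K$ and $\delta_K$ are continuous.
Moreover $\zeta_K$ is locally similar, that is, locally its values lie in one
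$\GL(\Hc)$-orbit.
\end{itemize}
\end{theorem}

\begin{proof}
If $K(s,s)$ is invertible, then $K(s,s)^{-1}\ev_s$ is a bounded left inverse of $V_s$
by \eqref{ev}. Assertion (a) says only that $V_s\colon D_s\to\Sc_s$ is bijective.

For (b), fix $s_1\in Z$ and let $L=V_{s_1}^{-1}p_{\Sc_{s_1}}\in\Bc(\Hc,\Ec)$.
For $s$ near $s_1$ put
$$
g_s:=\1+(V_s-V_{s_1})L,\qquad\text{so that}\qquad g_sV_{s_1}=V_s .
$$
By Lemma~\ref{cont}, $g_s$ is norm continuous in $s$, and so it is invertible for $s$
close to $s_1$. Thus $\zeta_K(s)=g_s\zeta_K(s_1)$ and
$\delta_K(s,x)=g_s\,\delta_K(s_1,x)$ for $x\in\Ec$, which proves (b).
\end{proof}

\begin{remark}
If $K$ is smooth in Theorem~\ref{regular}, then so is $\Delta_K$.
Indeed, a map $\gamma$ from a smooth manifold into a Hilbert space is smooth as soon as
the kernel $(\gamma(\cdot)\mid\gamma(\cdot))$ is smooth \cite[Theorem~7.1]{Ne10}.
So $\xi\mapsto K_\xi$ is smooth. Its derivative along the fiber is $V_s$, hence $V_s$
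and $g_s$ are smooth in $s$. This remark is not used elsewhere.
\qed
\end{remark}

\subsection{Homogeneous bundles}

\begin{setting}\label{homog}
Let $G$ be a complex Banach-Lie group with a smooth involutive anti-automorphism
$u\mapsto u^*$, and put $u^{-*}=(u^{-1})^*$. Assume that $\Pi$ is holomorphic and that
$G$ acts holomorphically on $\Pi$, linearly on the fibers and transitively on $Z$, with
$$
(us)^{-*}=u^{-*}s^{-*},\qquad (u\xi\mid\eta)=(\xi\mid u^*\eta),\qquad
K(ut,us)u\xi=uK(t,s)\xi
$$
for $u\in G$, $s,t\in Z$, $\xi\in D_s$ and $\eta\in D_{(us)^{-*}}$.
Assume that $s_0=s_0^{-*}$ for some $s_0\in Z$, and form $\Pi^\C_\Hc$ with
$\Sc_0:=\Sc_{s_0}$ and $p=p_{\Sc_0}$.
The kernel $K$ is \emph{holomorphic of the second kind} if it is continuous and
$\xi\mapsto K(t,\Pi(\xi))\xi$ is holomorphic for each $t\in Z$.
\qed
\end{setting}

The group acts on sections by $(\pi(u)F)(t)=uF(u^{-1}t)$. The three relations above
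give $\pi(u)K_\xi=K_{u\xi}$ and $k(u\xi,\eta)=k(\xi,u^*\eta)$. So $\pi$ preserves
$\Hc^K_0$, and
\begin{equation}\label{star}
(\pi(u)F\mid F')=(F\mid\pi(u^*)F')\qquad(F,F'\in\Hc^K_0).
\end{equation}
We say that $G$ \emph{acts boundedly} if each $\pi(u)$ is bounded on $\Hc^K_0$.
Then $\pi$ extends to a $*$-representation $G\to\GL(\Hc)$. The proof of
\cite[Theorem~5.14]{BG11} assumes that it does. That proof also uses holomorphic local
cross-sections of $u\mapsto us_0$, obtained by identifying $Z$ with the quotient of $G$
by a complex Banach-Lie subgroup. We state both assumptions explicitly.

\begin{theorem}\label{complex}
In Setting~\ref{homog}, assume that $G$ acts boundedly.
\begin{itemize}
\item[{\rm(a)}] The formulas $\zeta(us_0):=\pi(u)p\pi(u)^{-1}$ and \eqref{delta} define
a morphism $\Delta$ from $\Pi$ into $\Pi^\C_\Hc$, and $K=\Delta^*Q^\C_\Hc$.
\item[{\rm(b)}] If $K$ is holomorphic of the second kind and $u\mapsto us_0$ has
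holomorphic local cross-sections, then $\Delta$ is holomorphic.
\end{itemize}
\end{theorem}

\begin{proof}
(a) For $s=us_0$, the idempotent $\pi(u)p\pi(u)^{-1}$ has range $\pi(u)\Sc_0=\Sc_s$ and
kernel $\pi(u)\Sc_0^\perp=(\pi(u^{-*})\Sc_0)^\perp=\Sc_{s^{-*}}^\perp$.
So it is the idempotent $e_s$ of Corollary~\ref{split}.

(b) We use the classical criterion that a locally bounded map from a complex Banach
manifold into $\Hc$ or $\Bc(\Hc)$ is holomorphic if its matrix coefficients against a
total subset of $\Hc$ are holomorphic; see \cite[Chapter~III, \S\S1 and 3]{Ka76} and
\cite[\S8]{Mu86}. By hypothesis $k(\cdot,\eta)$ is holomorphic on $D$ for each $\eta$.
Hence $\xi\mapsto K_\xi$, which is continuous by Lemma~\ref{cont}, is holomorphic.

The coefficients $(\pi(u)K_\xi\mid K_\eta)=k(u\xi,\eta)$ are holomorphic in $u$.
In particular $\Vert\pi(\cdot)\Vert$ is lower semicontinuous. By Baire's theorem it is
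bounded on some nonempty open set, and by multiplicativity it is locally bounded on
$G$. So $\pi$ is holomorphic as well.

Let $\sigma$ be a holomorphic local cross-section and put $g_s=\pi(\sigma(s))$.
Under \eqref{ident} we have $\zeta(s)=g_s\Gc(p)$ and
$\delta(\xi)=[(g_s,g_s^{-1}K_\xi)]$ for $\xi\in D_s$. Both maps are holomorphic.
\end{proof}

\section{Unbounded actions}\label{sect4}

It remains to see how much of \cite[Theorem~5.14]{BG11} holds when $G$ does not act
boundedly. Its first assertion holds as stated, although the morphism need no longer
be canonical.

\begin{proposition}\label{unbounded}
In Setting~\ref{homog} there is always a morphism $\Delta$ from $\Pi$ into
$\Pi^\C_\Hc$ with $K=\Delta^*Q^\C_\Hc$.
\end{proposition}

\begin{proof}
Let $\kappa$ be the Hilbert dimension of $\Sc_0$. If $\kappa$ is finite and $s=us_0$,
then $\Sc_s=\pi(u)\Sc_0$ and $\Sc_{s^{-*}}=\pi(u^{-*})\Sc_0$. By \eqref{star},
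$(\pi(u)x\mid\pi(u^{-*})y)=(x\mid y)$ for $x,y\in\Sc_0$. Hence
$\Hc=\Sc_s\dotplus\Sc_{s^{-*}}^\perp$, and Corollary~\ref{split} applies.
The idempotents $e_s$ have rank $\kappa$, so they are similar to $p$.

Let $\kappa$ be infinite, and put $X=D_{s_0}/\Ker V_{s_0}$. Strong duality makes
$D_{s_0}$, and hence $X$, reflexive. So the adjoint of the injection $X\to\Sc_0$ has
dense range. It follows that $X^*$, and therefore $X$, has a dense subset of
cardinality at most $\kappa$. The map $\xi\mapsto K_{u\xi}=\pi(u)K_\xi$ induces a
bounded operator $X\to\Sc_{us_0}$ with dense range. Thus $\dim\Sc_s\le\kappa$ for
all~$s$.

If $\kappa<\dim\Hc$, let $\zeta(s)$ be the orthogonal projection onto the closed span
of $\Sc_0$, $\Sc_s$ and $\Sc_{s^{-*}}$. It has the same rank and corank as $p$, and
Theorem~\ref{general} applies. If $\kappa=\dim\Hc$, choose a linear isometry
$W\colon\Hc\to\Sc_0$ and put $\zeta(s)=p$, $\delta(\xi)=(p,WK_\xi)$.
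Then again $q(\delta\eta,\delta\xi)=k(\eta,\xi)$.
\end{proof}

The second assertion fails without boundedness. In the next example all the other
hypotheses of Theorem~\ref{complex}(b) hold, and no morphism that pulls $Q^\C_\Hc$ back
to $K$ is even continuous.

\begin{example}\label{counter}
Let $I$ be an uncountable set, and let $G=Z=\ell^2(I)$ act on itself by translations.
Put $u^*=\bar u$, so that $s^{-*}=-\bar s$, and take $s_0=0$.
Let $D=Z\times\ell^2({\mathbb N})$, with the scalar product of $\ell^2({\mathbb N})$ as
pairing and with $G$ acting trivially on the second factor. Write
$b(z)=\sum_{\alpha\in I}z_\alpha^2$, and let $K(s,t)$ be the diagonal operator with
entries
$$
\exp\bigl(-j^2+jb(t-s)\bigr),\qquad j\ge1 .
$$
This kernel is invariant. It is holomorphic in $(s,t)$ for the operator norm, since
$|b(z)|\le\Vert z\Vert^2$ and $\sum_j\exp(-j^2+jR)<\infty$ for every $R$.
It is a reproducing $(-*)$-kernel, since
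$$
\exp\bigl(jb(t+\bar s)\bigr)
=\exp\bigl(jb(t)\bigr)\,\overline{\exp\bigl(jb(s)\bigr)}\,\exp\bigl(2j(t\mid s)\bigr)
$$
is positive definite. The isotropy group is trivial, the orbit map is the identity,
and $\Sc_0$ is separable.

Suppose that $K=\Delta^*Q^\C_\Hc$ for a morphism $\Delta=(\delta,\zeta)$ into
$\Pi^\C_\Hc$ with $\zeta$ continuous. The idempotents $\zeta(s)$ are then norm
continuous in $s$ and have separable ranges. Choose $\varepsilon>0$ such that
$\Vert\zeta(s)-\zeta(0)\Vert<1/3$ for $\Vert s\Vert\le\varepsilon$, and then $j$ such
that $\exp(-2j\varepsilon^2)<1/2$. Let $s_\alpha\in Z$ be ${\rm i}\varepsilon$ times the
basis vector of index $\alpha$, and let $f_j$ be the $j$th basis vector of
$\ell^2({\mathbb N})$. Define $x_\alpha\in\Ran\zeta(s_\alpha)$ by
$\delta(s_\alpha,\exp(j^2/2)f_j)=(\zeta(s_\alpha),x_\alpha)$. By \eqref{pull},
$$
(x_\alpha\mid x_\beta)=\exp\bigl(jb(s_\alpha+\bar s_\beta)\bigr)
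=\begin{cases}1&\text{if }\alpha=\beta,\\
\exp(-2j\varepsilon^2)&\text{if }\alpha\ne\beta.\end{cases}
$$
So $\Vert x_\alpha-x_\beta\Vert>1$ for $\alpha\ne\beta$, while
$\Vert x_\alpha-\zeta(0)x_\alpha\Vert<1/3$. The uncountably many vectors
$\zeta(0)x_\alpha$ are thus more than $1/3$ apart. This contradicts the separability of
$\Ran\zeta(0)$.
\qed
\end{example}

\appendix

\section*{Appendix: List of corresponding statements}

\noindent
Each statement of \cite{BG11} is followed, in parentheses, by the place where it is
proved above.
Theorems 5.1 and 6.2 (Theorem~\ref{main});
Corollary~5.2 (Theorem~\ref{regular}(a));
Lemma~5.3 (Lemma~\ref{cont});
Theorems 5.5 and 5.8 and Corollary~5.12 (Theorem~\ref{regular}(b), with fewer
hypotheses);
Theorem~5.14, existence (Theorem~\ref{complex}(a) and Proposition~\ref{unbounded});
Theorem~5.14, holomorphy (Theorem~\ref{complex}(b) for bounded actions; false in
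general by Example~\ref{counter}).

\end{document}
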